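# Running and locked phases of quadratically driven condensates beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase of a two-dimensional open condensate with a two-photon drive obeys a Kardar-Parisi-Zhang (KPZ) equation with a sine-Gordon term. Perturbative renormalization predicts that its Ising phase disappears out of equilibrium, and leaves strong drive undecided. We determine rigorously when this equation locks, at weak noise or strong drive. In the isotropic continuum, the phase runs at nonzero speed at all detunings away from one explicit value. In particular, at fixed detuning, noise and nonzero KPZ coupling, no locked phase exists at strong drive. Anisotropy widens the exceptional value into an explicit window with true long-range order. A square lattice opens such a window even for isotropic couplings and arbitrarily weak drive.

---

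Breaking detailed balance can change which kinds of order survive in two dimensions. In a driven Bose gas with U(1) symmetry, it replaces algebraic order by KPZ scaling [1], as recently reported for polaritons [2]. A drive that creates particles in pairs reduces the symmetry to $\mathbb Z_2$. At equilibrium the condensate phase then locks to one of two values, giving an Ising phase.

Diessel, Diehl and Chiocchetta [3] reduced the nonequilibrium problem to a driven sine-Gordon equation. Using flow equations from crystal growth [4,5], they concluded that the locking term is irrelevant and that the Ising phase is lost. Their method is perturbative, and they left open whether order returns at strong drive.

Two known mechanisms bear on this question. Nucleation of growing droplets unlocks a crystal surface [5] and can destroy nonequilibrium order [6]. Conversely, walls whose speed depends on their orientation can eliminate droplets and stabilize order, as in Toom's automata [7,8] and related models [9,10]. Toom's theorem concerns two-state variables. The condensate phase is unbounded, and steps at different heights push one another.

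In this paper we prove which mechanism prevails. First, we establish the absence of locking without an expansion in the drive, which settles the strong-drive question for the phase equation of Ref. [3]. Second, we locate a region of parameters in which Ising order does survive. To our knowledge, earlier results on locking in this equation are perturbative or heuristic.

*Phase model—* We study the equation of Ref. [3], allowing the anisotropy that is natural for polaritons [1]:

$$
\partial_t\theta=\sum_{\mu=x,y}\Big[\gamma_\mu\partial_\mu^2\theta+\frac{\lambda_\mu}{2}(\partial_\mu\theta)^2\Big]-2g\sin2\theta+F+\xi . \tag{1}
$$

Here $\gamma_\mu>0$, $g>0$ measures the quadratic drive, and $F$ is set by the detuning. The noise $\xi$ is white noise of strength $2D$, convolved in space with a smooth probability density supported in the unit disc. This is the only cutoff. The condensate is $\psi\propto e^{i\theta}$ and the Ising symmetry is $\theta\to\theta+\pi$. As in Ref. [3], vortices are excluded.

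We also consider the square lattice, with independent white noises of strength $2D$:

$$
\partial_t\theta_{\mathbf r}=\sum_{\mathbf r'\sim\mathbf r}\Gamma(\theta_{\mathbf r'}-\theta_{\mathbf r})-2g\sin2\theta_{\mathbf r}+F+\xi_{\mathbf r}. \tag{2}
$$

The coupling $\Gamma$ is smooth, nondecreasing and Lipschitz, with

$$
\Gamma(s)=\gamma s+\tfrac{\lambda}{4}s^2+\Gamma_3s^3+\Gamma_4s^4+O(s^5),\qquad\gamma>0 .
$$

Its long-wavelength limit is the isotropic Eq. (1).

In both models, $\mathcal N[\theta]$ denotes the right-hand side without noise. By a solution we mean a field for which $\theta-\int\xi\,dt$ solves the equation classically, and which grows sublinearly in $|\mathbf r|$, locally uniformly in time. The results apply to every such solution.

*Kinks—* A straight kink, across which $\theta$ changes by $\pi$, is at rest at a particular value of $F$. There are three cases (App. A).

*(i) Isotropic continuum—* With $\alpha=\lambda/\gamma$, all kinks stall at

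$$
F_*(\alpha)=-\frac{2g\alpha}{\sqrt{4+\alpha^2}} . \tag{3}
$$

*(ii) Anisotropic continuum—* The stall force depends on the orientation and ranges between

$$
F_-=\min_\mu F_*(\lambda_\mu/\gamma_\mu),\qquad F_+=\max_\mu F_*(\lambda_\mu/\gamma_\mu). \tag{4}
$$

*(iii) Lattice—* To second order in $g$, a kink with normal $\mathbf n$ stalls at $F_*(\alpha)-\omega g^2(n_x^4+n_y^4)$, where

$$
\omega=\frac{32\,(\lambda\alpha^2-36\alpha\Gamma_3+96\Gamma_4)}{\gamma^2(\alpha^2+4)^2(\alpha^2+16)} . \tag{5}
$$

On the lattice, $F_-$ and $F_+$ denote the smaller and the larger of $F_*-\omega g^2$ and $F_*-\omega g^2/2$.

*Absence of locking—* Consider Eq. (1). Fix $\gamma_\mu,\lambda_\mu$ and two arbitrarily small numbers $\kappa,g_0>0$. The positive constants $c,C,\varepsilon_0$ depend only on these and on the cutoff. Our results hold for

$$
g\ge g_0,\qquad 0<D\le\varepsilon_0\sqrt g , \tag{6}
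$$

with $\varepsilon_0$ small enough. This covers weak noise at any drive, and strong drive at any noise.

**Theorem 1.** *If $F\ge F_++\kappa g$, every solution satisfies, almost surely,*

$$
\liminf_{t\to\infty}\frac{\theta(\mathbf r,t)}{t}\ge g\,e^{-Cg/D}.
$$

*If $F\le F_--\kappa g$, the same holds for $-\theta$.*

Reference [3] identifies the Ising phase with a massive $\theta$ whose fluctuations are infrared convergent. Accordingly, call a stationary, spatially ergodic state of $\psi$ *massive* if its phase is a solution with a finite spatial average $\bar\theta(t)$, continuous in time.

Theorem 1 excludes such states. Indeed, $e^{i\bar\theta}$ is a translation-invariant function of $\psi$. By ergodicity and stationarity it is a constant, and by continuity so is $\bar\theta$. The difference $\theta(0,t)-\bar\theta$ is also a function of $\psi$, so its law does not depend on time. It therefore cannot tend to infinity.

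In the isotropic model with $\lambda\ne0$, $|F_*|$ grows linearly with $g$, so any fixed $F$ eventually satisfies the hypothesis of Theorem 1.

**Corollary.** *For any fixed $\gamma>0$, $\lambda\neq0$, $F$ and $D>0$, the isotropic Eq. (1) has no massive Ising phase at sufficiently large $g$.*

The exponential scale in Theorem 1 is not an artifact of the proof. Let $t_0=C/\sqrt g$.

**Proposition.** *If $|F|\le(2-\kappa)g$ and $|\theta(\cdot,0)|\le\pi/4$, then*

$$
\mathbb P\big[|\theta(\mathbf r,t)|>\pi/4\big]\le e^{-cg/D}\qquad\text{for }t_0\le t\le t_0e^{cg/D}.
$$

Thus a strong drive exponentially delays the loss of order from a uniform state. The improved visibility of KPZ scaling found in Ref. [3] at small $g$ should not be extrapolated to this regime.

*Survival of long-range order—* For $F_-<F<F_+$, kinks of one orientation advance while those of another retreat. Islands of either sign are then squeezed out, as in the automata of Ref. [10]. Let $I=[a_-,a_+]\subset(-\pi/4,\pi/4)$, where $2g\sin2a_\pm=F_\pm$.

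**Theorem 2.** *Let $F_-+\kappa g\le F\le F_+-\kappa g$, and let $\theta(\cdot,0)$ take values in $I$. For all $\mathbf r$, all $t\ge t_0$ and $j=0,1,\dots$,*

$$
\mathbb P\big[\operatorname{dist}(\theta(\mathbf r,t),I)>\pi j\big]\le2e^{-c(j+1)\sqrt g/D}.
$$

Consequently $\langle\theta^2\rangle$ is bounded, and

$$
\langle\cos\theta(\mathbf r,t)\rangle>\tfrac12,\qquad
\langle\cos[\theta(\mathbf r,t)-\theta(\mathbf r',t)]\rangle\ge\tfrac12\cos(a_+-a_-)>0,
$$

uniformly in $\mathbf r$, $\mathbf r'$ and $t\ge t_0$. Starting in $I+\pi$ reverses the order parameter. The $\mathbb Z_2$ symmetry is therefore spontaneously broken. Since $\kappa$ is arbitrary, Eq. (4) gives the exact boundaries of the locked phase as $D/\sqrt g\to0$.

**Theorem 3.** *For the lattice model (2) there are $g_1,C_\Gamma>0$ with the following property. For $0<g<g_1$ and $0<D<D_0(g)$, Theorems 1 and 2 hold with the margin $\kappa g$ replaced by $C_\Gamma g^3$, with a suitable interval $I\subset(-\pi/4,\pi/4)$, and with constants depending on $g$.*

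The ordered window has width $|\omega|g^2/2+O(g^3)$. For the coupling of the compact KPZ equation [11], $\Gamma(s)=\gamma\sin s+\frac\lambda2(1-\cos s)$ near $s=0$, Eq. (5) gives

$$
F_+-F_-=\frac{16|\lambda|\,g^2}{\gamma^2(\alpha^2+4)(\alpha^2+16)} .
$$

This is positive for every $\lambda\neq0$. On the lattice, the suppression of Ising order predicted in Ref. [3] thus fails on an open set of parameters, even at arbitrarily small bare drive.

*Outlook—* In the regime (6), locking is decided by the stall forces of straight kinks. Several questions remain. We have not proved KPZ exponents in the running phase, nor the decay of $\langle\psi\rangle$ there. The margins around $F_\pm$ are undecided, including the point $F=F_*$ of the isotropic continuum. Finally, the theorems concern the phase equation. Vortices and amplitude fluctuations, which matter when the drive competes with amplitude relaxation, require a separate analysis.

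## Appendix A: Derivation of the barriers

We construct upper barriers. Lower barriers follow from $\theta\to-\theta$, which reverses $\lambda_\mu$ and $F$ and sends $\Gamma(s)$ to $-\Gamma(-s)$.

**Continuum.** Let $K(z)=a_*+\varphi(z)$, where $\varphi'=k\sin\varphi$, $\varphi(0)=\pi/2$, and

$$
a_*=-\tfrac12\arctan\frac\alpha2,\qquad k^2=\frac{8g}{\gamma\sqrt{4+\alpha^2}} .
$$

Then

$$
\gamma K''+\frac\lambda2K'^2=\frac{\gamma k^2}{2}(\sin2\varphi+\alpha\sin^2\varphi)=2g\sin2K-F_* .
$$

Hence $\mathcal N[K]=F-F_*$ in the isotropic model. The value $F_*$ is the Maxwell point after a Cole-Hopf transformation; see Ref. [12] for related nonequilibrium interface calculations.

For a normal $\mathbf n$, the coefficients are $\gamma(\mathbf n)=\sum\gamma_\mu n_\mu^2$ and $\lambda(\mathbf n)=\sum\lambda_\mu n_\mu^2$. We obtain two facts.

- Along one axis, there is a kink with $\mathcal N=F-F_+$.
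- For every $\mathbf n$, there is a kink with $\mathcal N\le F-F_-$ whose lower limit does not depend on $\mathbf n$.

For the second, use $\gamma(\mathbf n)$ and $\alpha=\max_\mu\lambda_\mu/\gamma_\mu$, so that $\lambda(\mathbf n)\le\alpha\gamma(\mathbf n)$.

**Lattice.** Put $m=n_x^4+n_y^4\in[\frac12,1]$. For a profile $K(\mathbf n\cdot\mathbf r-z)$ with $K^{(j)}=O(k^j)$, Taylor expansion gives, uniformly in $z$,

$$
\mathcal N=\gamma K''+\tfrac\lambda2K'^2-2g\sin2K+F+mQ+O(k^6),
$$

$$
Q=\tfrac\gamma{12}K''''+\lambda\big(\tfrac18K''^2+\tfrac16K'K'''\big)+3\Gamma_3K'^2K''+2\Gamma_4K'^4 .
$$

On the continuum kink, $Q=k^4q(\varphi)$, where, with $s=\sin\varphi$,

$$
q=\tfrac\gamma{12}(s-6s^3)\cos\varphi+\tfrac\lambda{24}(7s^2-11s^4)+3\Gamma_3s^3\cos\varphi+2\Gamma_4s^4 .
$$

Let an overbar denote the average over $[0,\pi]$ with weight $e^{\alpha\varphi}$. Integration by parts yields

$$
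\overline{s^2}=\frac2{\alpha^2+4},\qquad \overline{s^4}=\frac{12\,\overline{s^2}}{\alpha^2+16},\qquad \overline{s^{j-1}\cos\varphi}=-\frac\alpha j\,\overline{s^j}.
$$

Therefore $\bar q=\overline{s^4}\,(\lambda\alpha^2/48-3\alpha\Gamma_3/4+2\Gamma_4)$, that is, $k^4\bar q=\omega g^2$. As a check, $\omega$ vanishes for the Taylor coefficients of $\Gamma(s)=(2\gamma/\alpha)(e^{\alpha s/2}-1)$, whose noiseless dynamics is a gradient flow in $e^{\alpha\theta/2}$.

Given a number $F_1$, set $\tau=(F_1+m\bar q)/\overline{s^2}$ and solve

$$
\tfrac\gamma2(S'+\alpha S)=F_1\big(\cos2\varphi+\tfrac\alpha2\sin2\varphi-1\big)-mq+\tau s^2,\qquad S(0)=0 .
$$

The right-hand side has zero average and vanishes at both ends. Hence $S$ vanishes to second order at $0$ and $\pi$, and $S/s^2$ is smooth. For small $k$, define

$$
K=a_*+k^2F_1/\gamma+\varphi,\qquad\varphi'=\sqrt{k^2s^2+k^4S},\qquad\varphi(0)=\pi/2 .
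$$

This increasing profile satisfies

$$
\mathcal N[K]=F-F_*-k^4F_1+k^4\tau s^2+O(k^6).
$$

Take $F_1=\max_m(-m\bar q)$ with the maximizing direction, so that $\tau=0$. Alternatively, take $F_1=\min_m(-m\bar q)$, so that $\tau\le0$ in all directions. These choices give the two facts above, up to errors $O(g^3)$.

**Strips and discs.** In either model, we obtain families $B_z(\mathbf r)\in[a,a+\pi]$ with bounded derivatives and

$$
\mathcal N[B_z]\le-\kappa'<0 . \tag{A1}
$$

They tend uniformly to $a+\pi$ as $\phi(\mathbf r)-z\to+\infty$, and to $a$ as $\phi(\mathbf r)-z\to-\infty$, with $\phi$ as follows.

*Strip case ($F$ below $F_+$ by the margin).* Take $B_z=K(\phi-z)$ with $\phi=\pm\mathbf n\cdot\mathbf r$. Both signs work, by inversion symmetry.

*Disc case ($F$ below $F_-$ by the margin).* Take $\phi=|\mathbf r|$ and $B_z=K(|\mathbf r|-z;\mathbf r/|\mathbf r|)$ for large $z$, with $B_z-a$ smoothly cut off near the origin. For $|\mathbf r|\ge z/2$, curvature and angular dependence change $\mathcal N$ by $O(1/z)$. For $|\mathbf r|\le z/2$, $B_z$ and its derivatives are exponentially close to those of the constant $a$. That constant obeys the planar inequality, being a limit of planar kinks. Thus (A1) holds for large $z$.

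## Appendix B: Comparison with an automaton

In the continuum, rescale $\mathbf r\to\sqrt g\,\mathbf r$ and $t\to gt$. This sets $g=1$, while the noise has range $L=\sqrt g$ and strength $1/M$, with $M=g/D$ (both in terms of the original $g$). On the lattice, put $L=1$ and $M=1/D$. By (6), both $M/L$ and $M$ are large.

Divide space into squares $Q_x$ of side $b=b_0L$ centered at $bx$, $x\in\mathbb Z^2$. Divide time into steps of length $T\propto b$. Let $\|\cdot\|$ be the maximum norm, and let $d(x,y)=\lceil\|x-y\|/R\rceil$. The large integers $b_0$ and $R$ are fixed below. For an integer field $h$, define

$$
\Phi h(x)=
\begin{cases}
\min_\pm\max_{y\in x+A_\pm}h(y)&\text{(strip)},\\
\min_{\|y-x\|\le1}h(y)&\text{(disc)},
\end{cases}
$$

where $A_\pm=\{y:\|y\|\le R/2,\ \pm\mathbf n\cdot y\ge1\}$. Both rules preserve the Lipschitz condition $|h(x)-h(y)|\le d(x,y)$.

**Errors.** In each step, solve $\partial_tY=-Y+\xi$ starting from $Y=0$. Then $\vartheta=\theta-Y$ obeys $\partial_t\vartheta=\mathcal N[\vartheta+Y]+Y$.

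Let $s_y$ be the supremum of $|Y|+|\nabla Y|+|\nabla^2Y|$ over $Q_y$ during the step. On the lattice, use $|Y|$ on $Q_y$ and its adjacent sites. Put $\sigma(y)=C_0(s_y+s_y^2)$. For functions $U$ with a given gradient bound, a suitable $C_0\ge1$ gives

$$
\mathcal N[U+Y]+Y\le\mathcal N[U]+\sigma(y)\quad\text{on }Q_y .
$$

Call the cell *quiet* if $\sigma(y)\le\sigma_0$, a small constant. Define the error $\nu(y)=0$ for quiet cells and $\nu(y)=\lceil C_1T\sigma(y)\rceil$ otherwise.

The Gaussian tail bound for suprema, applied to unit time intervals, gives $\mathbb P[\sigma>s]\le CTe^{-cMs}$ for $s\ge\sigma_0$. Since $T\le M$,

$$
\mathbb P[\nu>0]\le\langle\nu^2\rangle\le e^{-cM},\qquad\langle e^{\beta\nu}\rangle\le2,\qquad\beta=cM/L . \tag{B1}
$$

Errors in different steps are independent. So are errors within each of the four cosets of $2\mathbb Z^2$.

**Nucleation.** Let $p\ge0$ be a large constant times the indicator of the cells $\|y\|\le2$, smoothed like the noise, acting during the last unit of time of a step. Its squared Cameron-Martin norm is at most $CM$.

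Set $\eta=1$ if the noise $\xi+p$ makes all cells $\|y\|\le3$ quiet, and $\eta=0$ otherwise. If $\eta=1$, compute $Y$ and $\nu$ from $\xi+p$. This only removes errors, so upper bounds derived from (B1) remain valid.

The automaton, with step index $i$, is

$$
f_i(y)=\Phi h_{i-1}(y)+\nu_i(y)-\eta_i\delta_{y,0},\qquad
h_i(x)=\max_y\,[f_i(y)-d(x,y)] . \tag{B2}
$$

The errors grow sublinearly in $y$, so the maxima are attained for all initial data used below. Each $h_i$ is Lipschitz.

**Lemma 1.** *If $h_0$ is Lipschitz and $\theta(\cdot,0)\le a+\pi h_0(x)$ on each $Q_x$, then $\theta(\cdot,iT)\le a+\pi h_i(x)$ on each $Q_x$. During step $i$, the bound holds with $h_i+3$.*

*Proof.* Consider one step and one target cell. Shift space and height so that the target is $Q_0$ and $\Phi h_0(0)=0$. Then $h_0\le0$ on a set $A$, which is $A_+$, $A_-$ or a single site with $\|y\|\le1$. Moreover, $h_0\le1$ for $\|y\|\le R/2$, and $h_0\le2+\|y\|/R$ everywhere.

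Place the barrier so that $\phi-z\ge b/4$ on the cells $\|y\|\le R/2$ outside $A$, and $\phi-z\le4b$ on $Q_0$. For $A_\pm$, take $\phi=\mp\mathbf n\cdot\mathbf r$ and $z=-3b$. For a single site, center the disc on its cell and take $z=b/4$. Define

$$
U=B_{z+v_0t}+\delta\,(1-2t/T)+E,
$$

$$
E=e^{t/T}\ln(1+e^\zeta),\qquad\zeta=\sqrt{1+|\mathbf r|^2}+Vt-bR/4 .
$$

Choose the constants in the following order.

1. Take $v_0$, $\delta$ and $\sigma_0\le\delta/4$ so small that $v_0\sup|\partial_zB|+(2+4g)\delta+\sigma_0<\kappa'$.
2. Take $b_0\ge2$ so large that $b\ge1$, that $B\ge a+\pi-\delta$ where $\phi-z\ge b/4$, and that $B\le a+\delta/4$ where $\phi-z\le-b$. Allow any $T\in[5b/v_0,10b/v_0]$.
3. Note that $\min(E,1)$ and the spatial derivatives or differences of $E$ are bounded by $Ce^\zeta/(1+e^\zeta)$. Take $V$ so large that their contribution to $\mathcal N[U]$ is at most $\partial_tE-E/T$.
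4. On cells with $\|y\|>R/2$ we have $E\ge b\|y\|/4$. Take $R$ so large that this exceeds $\pi(2+\|y\|/R)$, and that $E\le\delta/4$ on $Q_0$ throughout the step.

Then $U\ge\theta$ at $t=0$, $U\le a-\delta/2$ on $Q_0$ at $t=T$, and

$$
\partial_tU-\mathcal N[U]\ge\sigma_0+\frac{b\|y\|}{4T}\mathbf 1_{\|y\|>R/2}\quad\text{on }Q_y . \tag{B3}
$$

Suppose first that $\sigma(y)$ never exceeds the right-hand side of (B3). Then $U$ is a supersolution for $\vartheta$. Since $\vartheta-U\to-\infty$ at spatial infinity, the maximum principle gives $\vartheta\le U$. On the lattice this uses the monotonicity of $\Gamma$. Hence $\theta(\cdot,T)\le a$ on $Q_0$.

If $\eta=1$, the equation for $\vartheta$ has the extra term $-p\le0$, which preserves this bound. When the target is the nucleation cell itself, we can replace $U$ by $U-\Pi$. Here $\Pi\ge0$ has bounded derivatives, is supported in the cells $\|y\|\le1$ and in $t\ge T-1$, and equals $\pi$ on $Q_0$ at $t=T$. Taking $p$ large compensates for $\Pi$, and we gain one level.

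Otherwise, let $\sigma_*>0$ be the largest excess of $\sigma(y)$ over the right-hand side of (B3), attained at $y_*$. This cell is not quiet, and $d(0,y_*)\le C\sigma(y_*)$. Now $U+(\sigma_*+4g)t$ is a supersolution, so $\theta(\cdot,T)\le a+CT\sigma(y_*)$ on $Q_0$. The Lipschitz property gives $h_1(0)\ge\nu(y_*)-2d(0,y_*)$, which covers this bound if $C_1$ is large.

The same barriers give the bound at intermediate times. ∎

## Appendix C: Contour bound for unbounded heights

Let $u_i\ge0$ solve (B2) with $u_0=0$ and with the term $\eta_i$ omitted. We use Toom's contour method [7], in the cluster form of Berman and Simon and of Gács [13]; see also the two-charge cycles of Ref. [14]. The addition here is a height term in the potentials, which pays for pushes of unbounded range.

**Lemma 2.** *For large $\beta$, there are integers $W_i(x)\ge u_i(x)$ with $\mathbb P[W_i(x)\ge j]\le e^{-c\beta j}$ for $j\ge1$. If $u_i(x)>0$, an error occurs within space-time distance $RW_i(x)$ of $(x,i)$.*

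*Proof.* Put $W=0$ if $u_i(x)=0$. In the disc case take $\mathbf n=(1,0)$.

*Arrows.* Call $v=(y,i)$ a vertex if $f(v)=\Phi u_{i-1}(y)+\nu(v)\ge1$. Call it a sink if $\Phi u_{i-1}(y)=0$. All vertices with $i=1$ are sinks.

For any other vertex and each sign, there is $z$ with $\|z-y\|\le R/2$, $\pm\mathbf n\cdot(z-y)\ge1$ and $u_{i-1}(z)\ge f(v)-\nu(v)\ge1$. By (B2), there is then a vertex $v^\pm=(y',i-1)$ with $f(v^\pm)=u_{i-1}(z)+j_\pm$, where $j_\pm=d(z,y')$.

Draw an arrow $v\to v^\pm$ of weight $1+j_\pm$. Call $\{v^+,v^-\}$ a fork, of weight $f(v^+)+f(v^-)$. Since $f(v^\pm)\ge1+j_\pm$, every arrow or fork has length at most $R$ times its weight.

Define the potentials $\mathcal L_\pm(v)=\pm\mathbf n\cdot y+2Rf(v)$. Using $(2-\sqrt2)R\ge1$, we find

$$
\mathcal L_\pm(v^\pm)-\mathcal L_\pm(v)\ge1+j_\pm-2R\,\nu(v), \tag{C1}
$$

and, for the endpoints $v_1,v_2$ of a fork in either order,

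$$
\mathcal L_+(v_1)+\mathcal L_-(v_2)\ge f(v_1)+f(v_2). \tag{C2}
$$

*Clusters.* Two vertices at time $i$ belong to the same cluster if arrows, taken in either direction, connect them through times $\le i$. A sink is a cluster by itself.

Suppose a non-sink cluster has two marked vertices $v_+,v_-$, possibly equal, called its poles. Follow a path connecting them through times $\le i$. It yields a chain of clusters at time $i-1$, from the one containing $v_+^+$ to the one containing $v_-^-$, with consecutive clusters joined by forks. Erase loops so that these *children* are distinct. In each child, mark the entry point as its $+$ pole and the exit point as its $-$ pole.

Different clusters cannot share a child, since that child would connect them.

Start from a root $v_0=(y,i)$ with $u_i(x)=f(v_0)-d(x,y)$, taken as both poles of its cluster, and iterate. This produces a finite tree of distinct clusters whose leaves are sinks. By induction from the leaves, the two poles of each cluster are joined by a walk through all the arrows and forks selected below it. Prepend a step from $(x,i)$ to $v_0$, of weight $f(v_0)$. Let $W\ge u_i(x)$ be the total weight of this walk.

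*Counting.* Assign to each cluster the value $\mathcal L_+(v_+)+\mathcal L_-(v_-)$. This equals $4Rf(v_0)$ at the root and $4R\nu$ at a sink. Summing (C1) and (C2) over the tree, the interior values cancel and we obtain

$$
W\le4R\sum_v\nu(v),
$$

where the sum runs over the distinct vertices of the walk. In particular, the walk contains an error.

A step of weight $j$ can be chosen in at most $3(2Rj+1)^2$ ways, so there are at most $C^W$ weighted walks of total weight $W$. For a fixed walk, (B1) and Hölder's inequality over the four cosets bound the probability of the last inequality by $2^We^{-\beta W/16R}$. Summing over walks proves the lemma. ∎

*Proof of Theorem 2.* Any $t\ge t_0$ is a multiple of an admissible $T$. Apply Lemmas 1 and 2 with the strip barriers to $\theta$ and to $-\theta$. On the lattice, let $a_\pm$ be the two barrier levels. For small $g$ they lie in $(-\pi/4,\pi/4)$, and $a_-<a_+$ because $\mathcal N[a_-]>0>\mathcal N[a_+]$. ∎

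*Proof of the Proposition.* The constant $B=\pi/4$ satisfies (A1). The proof of Lemma 1 applies to it with $\Phi h(x)=\max_{\|y-x\|\le R/2}h(y)$. Unrolling (B2), $u_i(x)>0$ requires a chain of $i$ steps with $\sum\nu>\sum d$. The largest error $\nu$ on this chain lies within distance $Ri(1+\nu)$ of $x$. A union bound gives probability at most $Ci^3\langle\nu^2\rangle\le Ci^3e^{-cM}$. The same holds for $-\theta$. ∎

## Appendix D: Derivation of the running phase

We now use the disc rule. Nucleation may be much rarer than errors, so counting the two kinds of event does not suffice. We first prove a net gain over one long period, and then restart. Finite-size criteria for interface motion appear, in a different setting, in Ref. [15].

Let $\rho=\lceil M^7\rceil$. Call step $i$ a *protected nucleation* if adding $p$ in that step makes all cells $\|y\|\le3\rho$ quiet in all steps within $\rho$ of $i$. Without the shift, quietness of this region is a symmetric event of probability at least $1/2$, by (B1). The Cameron-Martin inequality therefore gives a protected nucleation probability at least $e^{-C_2M}$. Set $N=\lceil e^{2C_2M}\rceil$.

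**Lemma 3.** *If $h_0=0$, then $\langle e^{h_N(0)}\rangle\le e^{-cM^2}$.*

*Proof.* Except with probability $e^{-cM^2}$, the following hold during steps $1,\dots,N$.

- (a) $W_i(y)\le M^2+(\|y\|-2\rho)_+/2R$ for all $y$ and $i$.
- (b) Any $3\rho$ consecutive steps contain at most $M$ errors with $\|y\|\le3\rho$.
- (c) There are at least $2M^2$ protected nucleations with disjoint time windows.

Statement (a) follows from Lemma 2 and a union bound. For (b), independence within cosets bounds the failure probability by $4N(C\rho^3e^{-cM})^{M/4}$. For (c), there are about $N/3\rho$ independent trials, each with success probability at least $e^{-C_2M}$.

Call step $i$ *clean* if $u_i$ and $u_{i-1}$ vanish on $\|y\|\le2\rho$. By (a), (b) and Lemma 2, at most $CM^3$ of any $\rho$ consecutive steps are unclean. All steps within $\rho/2$ of a protected nucleation are clean.

Put $w_i=u_i-h_i\ge0$, and construct a path backward from $x_N=0$. Given $x_i$, let $y$ attain the maximum defining $h_i(x_i)$. Let $x_{i-1}$ minimize $u_{i-1}$ over $\|x-y\|\le1$, with ties resolved toward the origin. We have

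$$
u_i(x_i)\ge\max\{0,\ \Phi u_{i-1}(y)+\nu_i(y)-d(x_i,y)\},
$$

as well as $\Phi u_{i-1}(y)+\nu_i(y)\le u_i(y)$ and $\Phi h_{i-1}(y)\le h_{i-1}(x_{i-1})$. Subtraction gives

$$
w_i(x_i)\ge w_{i-1}(x_{i-1})+[d(x_i,y)-u_i(y)]_++\eta_i\delta_{y,0}. \tag{D1}
$$

Call the last two terms the gain of the step.

Suppose $w_N(0)<2M^2$, so that the total gain is below $2M^2$. While $\|x_i\|\le\rho$, (a) gives $u_i(y)\le M^2+d(x_i,y)/2$. Hence $d(x_i,y)\le6M^2$, and the step has length at most $7RM^2$.

A clean step without gain has $y=x_i$. It moves one unit toward the origin, or stays there. All other steps, among any $\rho$ consecutive ones, have total length at most $CM^5\le M^6$. Each excursion from the origin therefore ends within $2M^6<\rho$ steps, and $\|x_i\|\le M^6$ throughout.

Now follow the path through the $\rho/2$ clean steps leading back to a protected nucleation. Either it gains on the way, or it reaches the origin, stays there, and gains $\eta_i=1$. By (c), the total gain is at least $2M^2$, a contradiction.

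Thus $h_N(0)\le u_N(0)-2M^2\le-M^2$ when (a)–(c) hold. On the complement, use $h_N\le u_N$, Lemma 2 and the Cauchy-Schwarz inequality. ∎

*Proof of Theorem 1.* By symmetry, we may take $F$ below $F_-$. Let $X$ be the value of $h_N(0)$ obtained from the Lipschitz initial condition

$$
\Psi(y)=\big\lceil(\|y\|-C_3N)_+/2R\big\rceil .
$$

For any fields $h,h'$, we have $\Phi\max(h,h')(x)\le\max\{\Phi h(x),\max_{\|y-x\|\le1}h'(y)\}$. Hence $X$ is at most the larger of the value obtained from $h_0=0$ and

$$
Z=\max\Big\{\Psi(x_0)+\sum_{i=1}^N\big[\nu_i(y_i)-d(x_i,y_i)\big]\Big\}.
$$

The maximum runs over chains with $x_N=0$, $\|x_{i-1}-y_i\|\le1$ and $\Psi(x_0)>0$. Any such chain has $\|x_0\|\le N+R\sum d$. Summing over chains gives

$$
\langle e^Z\rangle\le e^{1-(C_3-1)N/2R}\Big(18\sum_ye^{-d(0,y)/2}\Big)^N\le e^{-N}
$$

for large $C_3$. With Lemma 3, this yields $\langle e^X\rangle\le e^{-cM^2}$.

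Let $H_j(x)$ be the least integer with $\theta(\cdot,jNT)\le a+\pi H_j(x)$ on $Q_x$. Apply Lemma 1 over one period, with the initial condition $\Psi$ and the nucleation cell both centered at $x$. Then

$$
H_{j+1}(x)\le\max_y\,[H_j(y)-\Psi(y-x)]+X_j(x). \tag{D2}
$$

Each $X_j(x)$ has the law of $X$, and different periods are independent.

Choose $\epsilon>0$ with $\epsilon\|y\|\le1+\Psi(y)/2$ for all $y$. Sublinear growth gives $H_0(y)\le H_*+\epsilon\|y\|$ for some finite $H_*$. Iterating (D2), $H_j(0)-H_*$ is at most the maximum, over backward paths of $j$ periods, of $\sum(X+1-\Psi/2)$. The exponential of this maximum has mean at most

$$
\Big(e\,\langle e^X\rangle\sum_ye^{-\Psi(y)/2}\Big)^j\le\big(CN^2e^{-cM^2}\big)^j\le e^{-2j},
$$

because $\ln N=O(M)$. Including the times inside a period adds only a factor independent of $j$, by Lemmas 1 and 2 and the bound on $Z$.

By the Borel-Cantelli lemma, almost surely $\limsup_{t\to\infty}\theta(\mathbf r,t)/t\le-\pi/NT\le-e^{-CM}$. Restoring the original units gives the theorem. ∎

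*Proof of Theorem 3.* Appendices B–D use only the barriers (A1) and apply to both models. Appendix A supplies these barriers on the lattice whenever the margin exceeds $C_\Gamma g^3$. ∎
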